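\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The adjunction inequality for diffeomorphisms]{A direct proof of the adjunction inequality for diffeomorphisms of 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a diffeomorphism of a smooth $4$-manifold, and suppose that $f$ has a non-zero Seiberg-Witten invariant. Baraglia proved an adjunction inequality for embedded surfaces of non-negative self-intersection which are isotopic to their images under $f$. We give a short proof of his theorem, including its assertion about spheres. All cases follow from the Weitzenb\"ock formula, applied to one explicit family of metrics and perturbations. We take no limit of solutions and use no gluing theorem or blowup formula.
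\end{abstract}

\maketitle

\section{Introduction}

The adjunction inequality of Seiberg-Witten theory bounds the genus of a surface in a smooth $4$-manifold from below, in terms of its self-intersection and its pairing with the basic classes \cite{km,mst,fs}. Baraglia \cite{bar} found a version in which the basic classes belong to a diffeomorphism. It obstructs a surface from being isotopic to its image, and it applies to many $4$-manifolds which have no basic classes in the ordinary sense. The purpose of this paper is to give a simpler proof of that result.

Throughout, $4$-manifolds and surfaces are smooth, closed, connected and oriented, and we identify homology classes with their Poincar\'e duals. Let $f$ be an orientation preserving diffeomorphism of a $4$-manifold $X$ with $b^+(X) \ge 3$. For an embedded surface $j : \Sigma \to X$, we say that $\Sigma$ is {\em smoothly isotopic to $f(\Sigma)$} if a smooth path of embeddings joins $j$ to $f \circ j$. Suppose that $\mathfrak{s}$ is a spin$^c$-structure with $f^*\mathfrak{s} \cong \mathfrak{s}$, whose Seiberg-Witten moduli space has virtual dimension $-1$. Counting solutions on the fibres of the mapping torus of $f$ gives an invariant $SW^{\mathbb{Z}_2}(X,f,\mathfrak{s}) \in \mathbb{Z}_2$ and, under an orientability hypothesis, an invariant $SW^{\mathbb{Z}}(X,f,\mathfrak{s}) \in \mathbb{Z}$ \cite{rub1,rub2,bk}.

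\begin{definition}[\cite{bar}]
The {\em $f$-basic classes} are the classes $c_1(\mathfrak{s}) \in H^2(X;\mathbb{Z})$, where $\mathfrak{s}$ is as above and one of these two invariants is defined and non-zero.
\end{definition}

We prove the main theorem of \cite{bar}, which is the following.

\begin{theorem}[Baraglia]\label{thm:main}
Let $f$ be an orientation preserving diffeomorphism of a $4$-manifold $X$ with $b^+(X) \ge 3$, and let $c$ be an $f$-basic class. Suppose that an embedded surface $\Sigma$ of genus $g$ has $[\Sigma]^2 \ge 0$ and is smoothly isotopic to $f(\Sigma)$.
\begin{itemize}
\item[(1)] If $g \ge 1$, then $2g-2 \ge [\Sigma]^2 + |\langle [\Sigma], c \rangle|$.
\item[(2)] If $g = 0$, then $[\Sigma]$ is torsion.
\end{itemize}
\end{theorem}

The theorem is used in \cite{bar} to produce infinitely many surfaces which are isotopic continuously but not smoothly. Auckly \cite{auc} used it to show that such surfaces can remain distinct after arbitrarily many internal stabilisations.

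The proof in \cite{bar} has three parts. For $[\Sigma]^2 = 0$ and $g \ge 1$, it computes the curvature of a linear path of metrics on $S^1 \times \Sigma$, and adapts the neck stretching argument of Kronheimer and Mrowka \cite{km} to extract a translation invariant solution on a cylinder. Spheres of square zero are treated by the method of Fintushel and Stern \cite{fs}, using the finiteness of the set of basic classes and Liu's blowup formula for families \cite{liu}. The blowup formula is then used again for $[\Sigma]^2 > 0$.

Our proof needs none of these steps. We give a neighbourhood of $\Sigma$ an explicit K\"ahler metric, depending on a connection in the normal bundle and a large parameter $R$. By interpolating between connections rather than between metrics, we obtain a family over the mapping torus whose scalar curvature near $\Sigma$ is the same in every fibre. We then perturb the equations by a large multiple of a Thom form of $\Sigma$. A solution yields a closed $2$-form $\beta$ in a known cohomology class, and the Weitzenb\"ock formula bounds the $L^2$ norm of its self-dual part $\beta^+$ by an elementary integral. In the inequality $[\beta]^2 \le \|\beta^+\|^2$ the terms of order $R^2$ cancel, and the terms of order $R$ give the adjunction inequality. The same estimate handles spheres.

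Several ingredients are borrowed. The normal form for $f$ near $\Sigma$ is also the first step in \cite{bar}. The $L^2$ estimate in Lemma \ref{lem:estimate} is a perturbed form of the scalar curvature estimate of Witten \cite{wit} and LeBrun \cite{leb}. For a single $4$-manifold and a surface of square zero and positive genus, estimating curvature on a long neck is a familiar route to the adjunction inequality; see Kronheimer \cite{kro}. Our metrics come from Calabi's ansatz \cite{cal,hs}, and our perturbation is a local variant of the one used by Taubes \cite{tau} (see Remark \ref{rem:taubes}). Surfaces of positive square have been treated without blowing up by Mrowka, Ozsv\'ath and Yu \cite{moy} and by Strle \cite{str}, through the moduli spaces of circle bundles. What we add is the choice of perturbation which lets a single $L^2$ estimate cover every case.

The paper is organised as follows. Section \ref{sec:sw} states the properties of the invariants that we use and derives the $L^2$ estimate. Section \ref{sec:adj} constructs the metrics and perturbations and proves Theorem \ref{thm:main}.

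\section{Seiberg-Witten invariants of diffeomorphisms}\label{sec:sw}

Let $X$, $f$ and $\mathfrak{s}$ be as in the introduction. Given a metric $h$ on $X$, write $s$ for its scalar curvature and $cl$ for Clifford multiplication. Forms are normed so that $|e^1 \wedge e^2| = 1$ for orthonormal $e^1,e^2$. If $\eta$ is a real self-dual $2$-form, then $cl(i\eta)$ is a Hermitian endomorphism of the positive spinor bundle with eigenvalues $\pm\sqrt{2}\,|\eta|$. The Seiberg-Witten equations for $(h,\eta)$ are
\begin{equation}\label{equ:sw}
D_A \psi = 0, \qquad cl(F_A^+ + i\eta) = \psi\psi^* - \tfrac{1}{2}|\psi|^2,
\end{equation}
where $A$ is a unitary connection on the determinant line of $\mathfrak{s}$ and $\psi$ is a positive spinor. The Weitzenb\"ock formula reads
\begin{equation}\label{equ:weitz}
D_A^* D_A \psi = \nabla_A^* \nabla_A \psi + \tfrac{1}{4} s \psi + \tfrac{1}{2} cl(F_A^+)\psi.
\end{equation}

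The invariants of $f$ are defined as follows \cite{rub1,rub2,bk}. Take a smooth path $(h_t,\eta_t)$, $0 \le t \le 1$, of metrics and self-dual forms with $(h_1,\eta_1) = f^*(h_0,\eta_0)$. Reparametrised to be constant near its ends, it gives a family over the mapping torus. If the parametrised moduli space of solutions of \eqref{equ:sw} is regular and contains no reducibles, then it is a finite set, and the invariants count its points mod $2$ or with signs. Because $b^+(X) \ge 3$, the counts do not depend on the path, and they depend on $f$ only through its smooth isotopy class. This is all that we need to know about the invariants.

\begin{lemma}\label{lem:estimate}
Let $c$ be an $f$-basic class. Let $(h_t,\tau_t)$ be a smooth path of metrics and closed real $2$-forms on $X$ with $(h_1,\tau_1) = f^*(h_0,\tau_0)$. Then there are $t \in [0,1]$ and a closed real $2$-form $\beta$ such that $[\beta] = [\tau_t] - 2\pi c$ and, in the metric $h_t$,
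\[
8 \int_X |\beta^+|^2 \le \int_X \big( \sqrt{8}\,|\tau_t^+| - s \big)^2 .
\]
\end{lemma}
\begin{proof}
Choose $\mathfrak{s}$ with $c_1(\mathfrak{s}) = c$ and a non-zero invariant, and put $\eta_t = \tau_t^+$. For some $t$ the equations \eqref{equ:sw} have a solution $(A,\psi)$, possibly reducible. Indeed, an empty moduli space is regular and contains no reducibles, so it would force the invariants to vanish.

Pair \eqref{equ:weitz} with $4\psi$, substitute \eqref{equ:sw} and integrate. This gives
\[
0 = \int_X \Big( 4|\nabla_A\psi|^2 + s|\psi|^2 + |\psi|^4 - 2\langle cl(i\tau_t^+)\psi,\psi\rangle \Big).
\]
Hence $\int_X |\psi|^4 \le \int_X (\sqrt{8}\,|\tau_t^+| - s)|\psi|^2$, and the Cauchy-Schwarz inequality yields
\[
\int_X |\psi|^4 \le \int_X \big(\sqrt{8}\,|\tau_t^+| - s\big)^2 .
\]
The closed form $\beta = \tau_t - iF_A$ represents $[\tau_t] - 2\pi c$. Comparing eigenvalues in the second equation of \eqref{equ:sw} shows that $8|\beta^+|^2 = |\psi|^4$.
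\end{proof}

\section{The adjunction inequality}\label{sec:adj}

We begin with the local model. Let $\Sigma \subset X$ be a surface of genus $g$, and put
\[
n = [\Sigma]^2 \ge 0, \qquad \chi = 2-2g.
\]
Give $\Sigma$ a metric $h_\Sigma$ of area $2\pi$ and constant Gauss curvature $\chi$, with area form $\nu$. Identify a closed tubular neighbourhood $N$ of $\Sigma$ with the disc bundle $\{ r \le 2 \}$ in the normal bundle, where $r$ is a fibrewise Euclidean norm, and let $U = \{ r \le 1\}$. We use the same symbol for a tensor on $\Sigma$ and its pullback to $N$.

Call a $1$-form $\alpha$ on $N \setminus \Sigma$ {\em admissible} if $-\alpha$ is the angular form of an $SO(2)$-connection and $d\alpha = n\nu$. The first condition means that, in local oriented polar coordinates $(r,\theta)$ on the fibres, $\alpha + d\theta$ is pulled back from $\Sigma$. Admissible forms exist because $n\nu/2\pi$ represents the Euler class of the normal bundle, and they form a convex set.

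For each $R \ge 2$ choose two smooth functions:
\begin{itemize}
\item a function $x = x(r)$ from $[0,2]$ onto $[0,R]$, with $dx/dr < 0$ for $r>0$, such that $x = R - r^2/2$ near $r = 0$ and $x = 2-r$ for $1 \le r \le 2$;
\item a concave non-increasing function $\phi = \phi(x)$ on $[0,R]$, such that $\phi = 1$ on $[0,1]$ and $\phi = 2(R-x)$ near $x = R$. (Round off the corner of $\min\{1, 2(R-x)\}$.)
\end{itemize}
Thus $\Sigma = \{x = R\}$ and $U = \{1 \le x \le R\}$. Primes will denote derivatives in $x$. Fix $\lambda > 0$ and set
\[
w = 1+nx, \qquad P = w\phi, \qquad u = \lambda x - \frac{P'}{2w}.
\]
Since $n \ge 0$, we have $w \ge 1$ and $P'' = w\phi'' + 2n\phi' \le 0$. Note also that $u(R) = \lambda R + 1$. To an admissible form $\alpha$ we associate the metric and closed $2$-form
\[
h(\alpha) = \frac{dx^2}{\phi} + \phi\,\alpha^2 + w\, h_\Sigma, \qquad \tau = d(u\alpha) = u'\, dx \wedge \alpha + nu\,\nu .
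\]
Near $\Sigma$ we have $dx^2/\phi + \phi\alpha^2 = dr^2 + r^2\alpha^2$ and $dx \wedge \alpha = r\,dr \wedge (-\alpha)$. These are the Euclidean metric and area form of the fibres, extended to the total space by the connection. So $h(\alpha)$ and $\tau$ extend smoothly to a metric and a closed form on all of $N$, and the volume form of $h(\alpha)$ is $w\, dx \wedge \alpha \wedge \nu$.

\begin{lemma}\label{lem:model}
For every admissible $\alpha$, in the metric $h(\alpha)$ we have
\[
\sqrt{8}\,|\tau^+| - s = 4\lambda - \frac{2(\lambda+\chi)}{w}.
\]
\end{lemma}
\begin{proof}
By continuity we may work on $N \setminus \Sigma$. The form $\omega = dx \wedge \alpha + w\nu = d(x\alpha) + \nu$ is closed and self-dual of length $\sqrt{2}$, while $dx \wedge \alpha - w\nu$ is anti-self-dual. Hence, for any function $v(x)$,
\begin{equation}\label{equ:plus}
\nu^+ = \frac{1}{2w}\,\omega, \qquad \big(d(v\alpha)\big)^+ = \frac{(wv)'}{2w}\,\omega .
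\end{equation}
Take $v = u$. Since $(wu)' = \lambda(2w-1) - P''/2$ is positive, we get
\[
\sqrt{8}\,|\tau^+| = \frac{2\lambda(2w-1) - P''}{w}.
\]
The lemma now follows from the standard formula for the scalar curvature in Calabi's ansatz,
\begin{equation}\label{equ:scal}
s = \frac{2\chi - P''}{w}.
\end{equation}

For completeness we derive \eqref{equ:scal}. Let $\zeta = e^1 + ie^2$, where $e^1,e^2$ is a local oriented orthonormal coframe on $\Sigma$. Then $d\zeta = i\xi \wedge \zeta$ for a real $1$-form $\xi$ with $d\xi = \chi\nu$. For the almost complex structure determined by $h(\alpha)$ and $\omega$, the form $\Omega = \sqrt{P}\,(dx/\phi + i\alpha) \wedge \zeta$ has type $(2,0)$ and constant length. From $d\alpha \wedge \zeta = 0$ and $dx \wedge \Omega = -i\phi\,\alpha \wedge \Omega$ we obtain
\[
d\Omega = \Big( \frac{P'}{2P}\,dx + i\xi \Big) \wedge \Omega = ia \wedge \Omega, \qquad \text{where } a = \xi - \frac{P'}{2w}\,\alpha .
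\]
In particular $d\Omega$ has no $(1,2)$-part, so the almost complex structure is integrable and the metric is K\"ahler. The equation then identifies $ia$ as the connection form of the canonical bundle in the frame $\Omega$. The Ricci form is therefore
\[
\rho = da = \chi\nu - d\Big( \frac{P'}{2w}\,\alpha \Big).
\]
On a K\"ahler surface $\rho^+ = s\,\omega/4$, so \eqref{equ:scal} follows from \eqref{equ:plus}.
\end{proof}

\begin{remark}\label{rem:taubes}
In the notation of this proof, $\tau = \rho + \lambda\omega - (\lambda+\chi)\nu$. The first two terms are Taubes' perturbation \cite{tau} for the K\"ahler form $\omega$. The last term makes $\tau$ exact away from $\Sigma$, so that it can be cut off to a closed form on $X$.
\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Put $k = |\langle [\Sigma],c\rangle|$. Reversing the orientation of $\Sigma$ if necessary, we may assume that $\langle [\Sigma],c \rangle = -k$.

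We are free to change $f$ by an isotopy. By the isotopy extension theorem, we may assume that $f$ fixes $\Sigma$ pointwise. The inclusion of $N$ and its composite with $f$ are then two closed tubular neighbourhoods of $\Sigma$. Any two such agree up to an ambient isotopy fixing $\Sigma$ and an orthogonal automorphism of the normal bundle (see \cite[Chapters 4 and 8]{hir}). As $f$ preserves orientation, we may therefore assume that it maps each fibre of $N$ to itself by a rotation, whose angle may vary over $\Sigma$. In particular $f$ preserves $r$, $h_\Sigma$ and $\nu$, and pulls back admissible forms to admissible forms.

Fix an admissible form $\alpha$, a metric $\hat{h}$ on $X$, and a smooth cutoff function $\kappa = \kappa(r)$ with values in $[0,1]$, equal to $1$ on $U$ and supported in the interior of $N$. These choices do not depend on $R$. The forms $\alpha_t = (1-t)\alpha + tf^*\alpha$ are admissible. Define metrics and closed $2$-forms on $X$ by
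\[
h_t = \kappa\, h(\alpha_t) + (1-\kappa)\big( (1-t)\hat{h} + tf^*\hat{h} \big), \qquad \tau_t = d(\kappa u\,\alpha_t),
\]
extended across $\Sigma$ as above. Then $(h_1,\tau_1) = f^*(h_0,\tau_0)$. On $N \setminus U$ we have $x = 2-r$ and $\phi = 1$, so {\em the path $(h_t,\tau_t)$ is independent of $R$ outside $U$}. The form $\tau_t$ is supported in the interior of $N$ and has integral $2\pi u(R)$ over each fibre. By the Thom isomorphism, $[\tau_t] = 2\pi(\lambda R+1)[\Sigma]$.

For each $R$, Lemma \ref{lem:estimate} gives a value of $t$ and a closed form $\beta$ with
\begin{equation}\label{equ:class}
[\beta] = 2\pi\big( (\lambda R+1)[\Sigma] - c \big).
\end{equation}
Write $\|\cdot\|$ for the $L^2$ norm of this metric $h_t$. Below, the constants implicit in $O(\cdot)$ are independent of $R$ and $t$. The complement of $U$ contributes $O(1)$ to the right hand side of the inequality in Lemma \ref{lem:estimate}. On $U$ the integrand is given by Lemma \ref{lem:model}, and integrating the volume form over the level sets of $x$ leaves $4\pi^2 w\,dx$. Enlarging the range of integration from $[1,R]$ to $[0,R]$, we find
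\begin{equation}\label{equ:upper}
\begin{aligned}
\frac{\|\beta^+\|^2}{2\pi^2} &\le \int_0^R \Big( 2\lambda - \frac{\lambda+\chi}{w} \Big)^2 w\,dx + O(1) \\
&= 2n\lambda^2R^2 - 4\lambda\chi R + (\lambda+\chi)^2 \int_0^R \frac{dx}{1+nx} + O(1).
\end{aligned}
\end{equation}
On the other hand $\|\beta^+\|^2 - \|\beta^-\|^2 = \int_X \beta \wedge \beta$, so \eqref{equ:class} gives
\begin{equation}\label{equ:square}
\begin{aligned}
\frac{\|\beta^+\|^2 - \|\beta^-\|^2}{2\pi^2} &= 2n(\lambda R+1)^2 + 4k(\lambda R+1) + 2c^2 \\
&= 2n\lambda^2R^2 + 4\lambda(n+k)R + O(1).
\end{aligned}
\end{equation}
The quantity \eqref{equ:square} is at most the bound \eqref{equ:upper}. Cancel the terms in $R^2$, divide by $R$ and let $R \to \infty$. We conclude that, for every $\lambda > 0$,
\begin{equation}\label{equ:final}
4\lambda\,(n+k+\chi) \le
\begin{cases}
(\lambda+\chi)^2 & \text{if } n = 0, \\
0 & \text{if } n > 0.
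\end{cases}
\end{equation}

Suppose that $g \ge 1$ and take $\lambda = 1-\chi \ge 1$. By \eqref{equ:final} the integer $n+k+\chi$ is at most $1/4$. Hence $n + k \le -\chi = 2g-2$, which proves (1).

Suppose that $g = 0$, so $\chi = 2$. The left hand side of \eqref{equ:final} is positive, so $n = 0$ and $w = 1$. Take $\lambda = 2$. The integrand in the first line of \eqref{equ:upper} vanishes, so $\|\beta^+\| = O(1)$. As $k \ge 0$, \eqref{equ:square} shows that $\|\beta^-\| = O(1)$ too. Since $N$ deformation retracts onto $\Sigma$, any class in $H^2(X;\mathbb{R})$ has a representative $\gamma$ which is a constant multiple of $\nu$ on $U$. We fix $\gamma$ independently of $R$. In the metric $h_t$, the set $U$ has volume $4\pi^2(R-1)$ and $|\nu| = 1$ on $U$, so $\|\gamma\| = O(\sqrt{R})$. By \eqref{equ:class},
\[
2\pi\, \Big| (2R+1)\int_\Sigma \gamma \; - \; c \cdot [\gamma] \Big| = \Big| \int_X \beta \wedge \gamma \Big| \le \|\beta\|\,\|\gamma\| = O(\sqrt{R}).
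\]
Letting $R \to \infty$ gives $\int_\Sigma \gamma = 0$. Thus $[\Sigma]$ pairs trivially with all of $H^2(X;\mathbb{R})$, so it is torsion. This proves (2).
\end{proof}

\begin{remark}
If $b^+(X) > 1$ and $c$ is a basic class in the ordinary sense, then \eqref{equ:sw} has a solution for every pair $(h,\eta)$. The argument above, with $f$ the identity and a constant path, then proves the classical adjunction inequality for $[\Sigma]^2 \ge 0$ and the corresponding statement about spheres, again without a blowup formula.
\end{remark}

\end{document}
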